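# Projective pseudo-configurations with no empty heptagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every sufficiently large set of points in general position in the real projective plane contains an empty convex hexagon, and empty convex octagons can be avoided. Balko, Scheucher, and Valtr conjectured that empty convex heptagons, called *projective 7-holes*, cannot be avoided.

We show that this is false for pseudo-configurations of points. For every $d\ge 2$, we construct a uniform rank 3 oriented matroid on $2^d+1$ elements that has no 7-hole in any of its acyclic reorientations. Thus the largest unavoidable projective hole in pseudo-configurations has exactly six vertices, and the conjecture cannot be proved from the orientation axioms alone.

We also prove that all sufficiently large members of our family are non-stretchable. The conjecture for straight lines remains open.

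## 1 Introduction

### 1.1 Holes in the Euclidean plane and in the real projective plane

All point sets in this paper are finite and have no three collinear points. Erdős and Szekeres [4] proved that every sufficiently large planar point set contains $k$ points in convex position. Erdős [3] asked whether one can also require that their convex hull contains no further point of the set. Such a $k$-tuple is a *$k$-hole*.

Horton [12] constructed arbitrarily large sets with no 7-hole. Gerken [6] and Nicolás [14] proved that 6-holes always appear in large sets, and Heule and Scheucher [10] showed that 30 points suffice.

Harborth and Möller [9] studied convex position in the real projective plane $\mathbb{RP}^2$. Balko, Scheucher, and Valtr [1] introduced *projective $k$-holes*, which are the $k$-holes that appear after some line of $\mathbb{RP}^2$ is chosen as the line at infinity. Projective 6-holes are unavoidable by the planar theorem. It is shown in [1] that Horton sets have no projective 8-holes, but that large Horton sets do have projective 7-holes. This leaves exactly one size undecided.

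**Conjecture 1** ([1]). *There is an $n_0$ such that every set of at least $n_0$ points in general position in $\mathbb{RP}^2$ has a projective 7-hole.*

### 1.2 Pseudo-configurations

A *pseudo-configuration* is a finite set of points in $\mathbb{RP}^2$ together with an arrangement of pseudolines such that every two points lie on one of the pseudolines and no three do. It is *stretchable* if it is isomorphic to one with straight lines.

Pseudo-configurations correspond to uniform oriented matroids of rank 3, taken up to reorientation. Choosing a line at infinity corresponds to choosing an acyclic reorientation [2, 7]. In an acyclic oriented matroid, an element $r$ lies in the *convex hull* of a set $X$ if some circuit has $r$ as its only negative element and has all its positive elements in $X$.

**Definition 1.** A *$k$-hole* of an acyclic uniform oriented matroid of rank 3 is a set $K$ of $k$ elements such that no element $r$ lies in the convex hull of $K\setminus\{r\}$. A *projective $k$-hole* of a pseudo-configuration is a $k$-hole of one of its acyclic reorientations.

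For point sets, this agrees with the notion from [1]. Note that a subset of a hole is again a hole.

Many results of Erdős–Szekeres type hold in this generality. The bound $2^{k+O(\sqrt{k\log k})}$ on the Erdős–Szekeres number in [11] is proved for pseudo-configurations. The computer-assisted proofs of the empty hexagon theorem [10, 15] use only axioms on the orientations of triples, so they apply to pseudo-configurations too. For recent computational work that takes stretchability into account, see [13].

We use the following standard description of these objects [2, 5]. A *signotope* is a map $\sigma$ from the increasing triples of $\{0,\dots,N-1\}$ to $\{+1,-1\}$ such that, for all $i<j<k<l$, the sequence
$$\sigma(i,j,k),\quad \sigma(i,j,l),\quad \sigma(i,k,l),\quad \sigma(j,k,l)$$
changes sign at most once.

**Fact.** *For every signotope $\sigma$ there is a uniform rank 3 oriented matroid on $\{0,\dots,N-1\}\cup\{o\}$ in which, for all $i<r<l$, the circuit on $\{i,r,l,o\}$ expresses $r$ as a positive combination of $i$, $l$, and $\sigma(i,r,l)\,o$.*

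One should picture the points $0,\dots,N-1$ sorted from bottom to top, with $o$ at infinity on the right. Then $\sigma(i,r,l)=+1$ means that $r$ lies to the right of the segment $il$.

## 2 Our results

Our main result disproves Conjecture 1 for pseudo-configurations.

**Theorem 1.** *For every $d\ge 2$, there is a pseudo-configuration $\mathcal P_d$ of $2^d+1$ points in $\mathbb{RP}^2$ with no projective 7-hole.*

The construction is explicit, and the proof in Section 4 does not use a computer. Together with the empty hexagon theorem for pseudo-configurations [10, 15], it determines which holes are unavoidable.

**Corollary 2.** *Let $k\ge3$. All sufficiently large pseudo-configurations in $\mathbb{RP}^2$ have a projective $k$-hole if and only if $k\le 6$.*

Consequently, no argument that is valid for all rank 3 oriented matroids can prove Conjecture 1. In particular, the SAT-based method that settled the hexagon problem cannot prove it, whatever computing power is available.

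If the configurations $\mathcal P_d$ were stretchable, they would refute Conjecture 1 itself. We show in Section 5 that they are not.

**Theorem 3.** *For every sufficiently large $d$, the pseudo-configuration $\mathcal P_d$ is not stretchable.*

## 3 Discussion

We have not decided Conjecture 1 for straight lines. By Theorem 1, if it is true, then the largest unavoidable projective hole has seven vertices for lines and six vertices for pseudolines. There is no such difference in the Euclidean plane.

There is a topological projective plane in which every finite pseudoline arrangement can be drawn with lines of that plane [8]. By Theorem 1, Conjecture 1 fails in this plane. A proof of the conjecture must therefore use a special property of $\mathbb{RP}^2$. The proof of Theorem 3 suggests a candidate, namely that the projective maps of a line fixing two given points commute. This is a form of Pappus's theorem, and it is the property that $\mathcal P_d$ violates.

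**Problem 1.** *Does every sufficiently large pseudo-configuration with no projective 7-hole violate Pappus's theorem in a similar way?*

A point cannot in general be deleted from a projective configuration without creating new holes. Hence Theorem 1 does not immediately give examples of other sizes.

**Problem 2.** *Is there a pseudo-configuration of $n$ points with no projective 7-hole for every $n$?*

## 4 Proof of Theorem 1

### 4.1 Outline of the construction

We start from the binary tree of layers of a Horton set [12, 16]. The projective 7-holes found in [1] arise from two sibling layers that span an empty hexagon passing through infinity. A point of a third layer extends this hexagon to a heptagon.

To prevent this, we let all layers run towards a common point $o$, and we make the third layer block these hexagons. The blocking points create new hexagons, which must be blocked in turn. We achieve all of this at once by interleaving, at every node of the tree, the two children of the node and all remaining points.

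### 4.2 The construction

Let $N=2^d$ and call the elements of $T=\{0,\dots,N-1\}$ *labels*. A label $t$ has *sign* $-1$ if $t<N/2$ and sign $+1$ otherwise. Its *index* is $m(t)=\min\{t,N-1-t\}$.

**Nodes and pairs.** Let $w$ be a binary word of length $k\le d$. The *node* $[w]$ of *level* $k$ consists of the labels whose binary expansion, read from the least significant digit, begins with $w$. If $k<d$, the node is *internal* and has the children $[w0]$ and $[w1]$.

Let $v=\{t_1<\dots<t_M\}$ be an internal node of level $k$. For $j\le M/2$, the *$j$th pair* of $v$ is $\{t_j,t_{M+1-j}\}$. It consists of the two labels of $v$ with $\lfloor m(t)/2^k\rfloor=j-1$, and these have opposite signs. The labels $t_1$ and $t_M$ are the *leaders* of $v$.

The labels $t_1,\dots,t_M$ alternate between the two children of $v$. In particular, the two leaders lie in different children. If $M\ge4$, then the pairs $2j-1$ and $2j$ of $v$ together contain the same labels as the $j$th pairs of its two children.

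**The orders.** The *basic order* of $T$ is $0,N-1,1,N-2,\dots$. It lists the pairs of each node one after another. For each internal node $v$, we now define a partition of $T\setminus v$ into a sequence of *outer pairs*, and a linear order $\succ_v$ of $T$.

- The root has no outer pairs.
- The *$j$th round* at $v$ consists of the pairs $2j-1$ and $2j$ of $v$, followed by the $j$th outer pair of $v$, as far as these exist. Each pair is listed in the basic order.
- The order $\succ_v$ lists the rounds one after another. We read $a\succ_v a'$ as "$a$ *precedes* $a'$ at $v$".
- If $b$ is an internal child of $v$ with sibling $c$, then the outer pairs of $b$ are the pairs of $c$ and the outer pairs of $v$, in the order in which they occur in $\succ_v$.

Every outer pair of $v$ is a pair of a node disjoint from $v$. If $v$ is not the root, it has at least $|v|/2$ outer pairs, so every round that meets $v$ also contains an outer pair.

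**Observation 4.** *Let $b$ be an internal child of $v$.*

1. *The orders $\succ_v$ and $\succ_b$ agree on $b$ and agree on $T\setminus b$.*
2. *A label of $b$ in round $j$ at $v$ is in round $\lceil j/2\rceil$ at $b$. A label outside $b$ in round $j$ at $v$ is in round at least $j$ at $b$.*
3. *Let $u,u'$ be adjacent internal nodes. If a label $a$ on the $u'$-side of the edge $uu'$ precedes a label $a'$ on the $u$-side at $u$, then $a$ precedes $a'$ also at $u'$.*

*Proof.* Parts 1 and 2 follow from the definition. Within a round at $b$, the labels of $b$ come first. Thus part 2 gives part 3 for $(u,u')=(v,b)$. The case $(u,u')=(b,v)$ is its contrapositive. ∎

**Positions and stacks.** Sort the labels lexicographically by their words and place them at the *positions* $0,\dots,N-1$. Every node then occupies an interval. Let $s(p)$ be the sign of the label at position $p$.

We extend this to all integers. The position $p+N$ has the same label as $p$, and $s(p+N)=-s(p)$. We will treat $p+N$ as the antipode of $p$. Positions are compared in $\succ_v$ by their labels. A *period* is an interval $\{aN,\dots,aN+N-1\}$ with $a\in\mathbb Z$.

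An internal node $v$ other than the root has three *branches*: its two children and its complement $T\setminus v$. A *block* at $v$ is a maximal interval of positions whose labels lie in one branch. A *stack* at $v$ is a triple $(A,B,C)$ of consecutive blocks. We use the following properties.

- A block contains each label of its branch exactly once.
- Two adjacent child blocks lie in the same period.
- The two positions of a block that carry a pair have opposite signs. This holds because the pair belongs to a node, which occupies an interval within one period. Hence a block has at most one position of each sign in each round.

**The orientations.** Let $i<r<l<i+N$. The labels of $i,r,l$ lie in three different branches of a unique node $v$, their *median*. There is a unique stack $(A,B,C)$ at $v$ with $i\in A$, $r\in B$, and $l\in C$. The first of $i,r,l$ in $\succ_v$ is the *dominant* position of the triple. We set
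$$\sigma(i,r,l)=\begin{cases}-s(i)&\text{if $i$ is dominant,}\\ \phantom{-}s(r)&\text{if $r$ is dominant,}\\ -s(l)&\text{if $l$ is dominant.}\end{cases}\tag{1}$$
Checking the three cases gives
$$\sigma(r,l,i+N)=-\sigma(i,r,l).\tag{2}$$

It is convenient to put $x_v(p)=s(p)/h$ if the label of $p$ is the $h$th label in $\succ_v$. If $p$ is the earlier of $i$ and $l$ at $v$, then (1) says that
$$\sigma(i,r,l)=\operatorname{sign}\bigl(x_v(r)-x_v(p)\bigr).\tag{3}$$

### 4.3 The oriented matroid

**Lemma 5.** *The restriction of $\sigma$ to $\{0,\dots,N-1\}$ is a signotope.*

*Proof.* Let $i<j<k<l$. The tree splits these four positions into two couples $\{p,q\}$ and $\{p',q'\}$ as follows. Both triples containing $p,q$ have the same median $u$, and both triples containing $p',q'$ have the same median $u'$. The couples are either $\{i,j\},\{k,l\}$ or $\{j,k\},\{i,l\}$.

By Observation 4(1), we may assume that $p$ precedes $q$ and $p'$ precedes $q'$ at both $u$ and $u'$.

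If $p\succ_{u'}p'$, then $p\succ_u p'$ by Observation 4(3). Hence $p$ is dominant in all three triples that contain it. The same holds for $p'$ if $p'\succ_u p$. In these cases, the sequence from the definition of a signotope has one of the forms
$$(\varepsilon,\varepsilon,\varepsilon,*),\quad(\varepsilon,\varepsilon,*,-\varepsilon),\quad(\varepsilon,*,-\varepsilon,-\varepsilon),\quad(*,\varepsilon,\varepsilon,\varepsilon),$$
according to whether this position is $i$, $j$, $k$, or $l$.

Otherwise, $p$ is dominant in both triples containing $p,q$, and $p'$ is dominant in the other two. The sequence is then $(\varepsilon,\varepsilon,\varepsilon',\varepsilon')$ for the couples $\{i,j\},\{k,l\}$, and it is $(\varepsilon,\varepsilon',\varepsilon',-\varepsilon)$ for the couples $\{j,k\},\{i,l\}$.

Each of these sequences changes sign at most once. ∎

Let $\mathcal P_d$ be the pseudo-configuration on $N+1$ elements given by Lemma 5 and the Fact. We identify the position $p+N$ with the reoriented element $-p$. By (2), for all integers $i<r<l<i+N$,
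$$r\text{ is a positive combination of } i,\ l,\text{ and }\sigma(i,r,l)\,o.\tag{4}$$

Call a set $K$ of positions *free* if $\max K-\min K<N$ and, for each position $r$, the value $\sigma(i,r,l)$ is the same for all $i,l\in K$ with $i<r<l$. The position $r$ is allowed to belong to $K$. A free set is *one-sided* if this value does not depend on $r$ either.

**Lemma 6.** *If $H$ is a projective hole of $\mathcal P_d$, then $H\setminus\{o\}$ is represented by a free set. This set is one-sided if $o\in H$.*

*Proof.* Fix an acyclic reorientation in which $H$ is a hole. It selects one of $\pm o$, and it selects one of the two residues modulo $2N$ for each label.

The contraction by $o$ is realized by placing the position $p$ at the angle $\pi p/N$ in the plane. Suppose the selected vectors of $H\setminus\{o\}$ do not lie in an open half-plane. Then three of them form a positive circuit of the contraction. By acyclicity, the selected copy of $o$ lies in the convex hull of these three elements, which is impossible. So $H\setminus\{o\}$ is represented by a set $K$ with $\max K-\min K<N$.

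Suppose that $\sigma(i,r,l)\ne\sigma(i',r,l')$ for some $i,l,i',l'\in K$ with $i,i'<r<l,l'$. Eliminate $o$ from the two circuits (4). This gives a circuit whose positive elements lie in $K\setminus\{r\}$ and whose only possible negative element is $r$. By acyclicity, $r$ occurs in this circuit and is the selected copy of its label. Thus $r$ lies in the convex hull of $K\setminus\{r\}$, a contradiction.

Finally, let $o\in H$ and let $\varepsilon o$ be its selected copy. If $\sigma(i,r,l)=\varepsilon$ for some $i,l\in K$, then (4) gives the same contradiction. Hence $K$ is one-sided. ∎

### 4.4 Free sets are small

The following lemmas, and the properties used to prove them, are symmetric under reversing the order of the positions. The first one is the blocking property from the outline.

**Lemma 7.** *Let $(A,B,C)$ be a stack at $v$. Let $i,i'\in A$ be distinct positions, each of which precedes some position of $C$ at $v$. Then $x_v(r)$ lies between $x_v(i)$ and $x_v(i')$ for some $r\in B$.*

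*Proof.* Assume that $i\succ_v i'$, and let $j$ be the round of $i$. If $s(i')=s(i)$, then $i'$ lies in a later round than $i$. We distinguish three cases.

**Case 1:** $A$ and $B$ are child blocks. They lie in one period, so $x_v$ orders $A\cup B$ by increasing or by decreasing labels. The labels alternate between the two children, and the claim follows.

**Case 2:** $B$ is a complement block. Let $r\in B$ be the position of sign $s(i)$ in round $j$. Then $i\succ_v r$, and $r\succ_v i'$ if $s(i')=s(i)$. Hence $x_v(r)$ lies between $x_v(i)$ and $x_v(i')$.

**Case 3:** $A$ is a complement block. Since $i$ precedes a position of the child block $C$, round $j+1$ meets $v$. So $B$ has a position $r$ of sign $s(i)$ in round $j+1$. Again $i\succ_v r$, and $r\succ_v i'$ if $s(i')=s(i)$. ∎

**Lemma 8.** *If $K$ is free and $(A,B,C)$ is a stack, then $|K\cap A|\le1$ or $|K\cap C|\le1$.*

*Proof.* Let $v$ be the node of the stack. Suppose that $i,i'\in K\cap A$ and $l,l'\in K\cap C$ are four distinct positions. From each of the four couples in $\{i,i'\}\times\{l,l'\}$, select the position that is earlier at $v$.

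By (3) and freeness, no value $x_v(r)$ with $r\in B$ separates the values of two selected positions. By Lemma 7, one of $i,i'$ is never selected, and one of $l,l'$ is never selected. This is impossible, since these two positions form one of the couples. ∎

**Lemma 9.** *Let $K$ be free, let $(A,B,C)$ be a stack at $v$, and let $i\in K\cap A$ and $l\in K\cap C$. Let $p$ be the earlier of $i$ and $l$ at $v$. If $\sigma(i,q,l)=\sigma(i,q',l)$ for two distinct $q,q'\in K\cap B$, then $B$ is a complement block and $p$ is a leader of $v$.*

*Proof.* By (3), the values $x_v(q)$ and $x_v(q')$ lie on the same side of $x_v(p)$. Let $r\in B$ be the position whose value is closest to $x_v(p)$ on this side. We may assume that $q\ne r$, so $x_v(r)$ lies between $x_v(p)$ and $x_v(q)$.

Let $v'$ be the neighbor of $v$ in the direction of the branch of $B$. It is an internal node, as $|B|\ge2$. Assuming that the conclusion of the lemma fails, we first show that
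$$r\succ_{v'}p.\tag{5}$$
If $r\succ_v p$, this follows from Observation 4(3). So let $p\succ_v r$, and let $j$ be the round of $p$ at $v$. Then $x_v(r)$ lies on the side of $x_v(p)$ that contains $0$.

**Case 1:** $B$ is a child block. Either $B$ has a position of sign $s(p)$ in round $j+1$, or $B$ has no positions after round $j$. In both cases, $r$ is in round at most $j+1$ at $v$. By Observation 4(2), at $v'$ the position $r$ is in round at most $\lceil (j+1)/2\rceil\le j$, while $p$ is in an outer pair of round at least $j$. This gives (5).

**Case 2:** $B$ is a complement block. It has a position of sign $s(p)$ at the end of round $j$, so $r$ is in round at most $j$ at $v$. By Observation 4(2), the same holds at the parent $v'$. The label of $p$ belongs to the $\rho$th pair of $v$ for some $\rho\ge 2j-1$, and so $p$ is in round $\rho$ at $v'$. Since $p$ is not a leader, $\rho\ge2$, and therefore $\rho>j$. This gives (5) again.

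Let $u$ be the median of $i,r,q$, which is also the median of $l,r,q$. Each edge of the path from $v$ to $u$ separates $i,l$ from $r,q$, and the path starts with the edge $vv'$. By (5) and Observation 4, the position $r$ precedes both $i$ and $l$ at $u$. Moreover, $r$ and $q$ have the same order at $u$ as at $v$.

Consider $\sigma(i,r,q)$ if $r<q$, and $\sigma(q,r,l)$ if $q<r$. By the previous paragraph, this value equals $\operatorname{sign}(x_v(r)-x_v(q))$. On the other hand, $\sigma(i,r,l)=\operatorname{sign}(x_v(r)-x_v(p))$. The two signs are opposite, which contradicts the freeness of $K$. ∎

**Lemma 10.** *If $K$ is free and meets the blocks $A$ and $C$ of a stack $(A,B,C)$, then $|K\cap B|\le2$.*

*Proof.* Let $v$ be the node of the stack, take $i\in K\cap A$ and $l\in K\cap C$, and suppose that $|K\cap B|\ge3$. By Lemma 9, $B$ is a complement block, and one of $i,l$ is a leader of $v$ that precedes the other. Let $\varepsilon$ be its sign. This leader precedes all of $B$, so freeness gives
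$$\sigma(i',r,l')=-\varepsilon\quad\text{for all } r\in B\text{ and } i',l'\in K\text{ with } i'<r<l'.\tag{6}$$

Let $u$ be the median of $i$, $\min(K\cap B)$, and $\max(K\cap B)$. There are four consecutive blocks $A',B_1,B_2,C'$ at $u$ such that

- $i\in A'$ and $l\in C'$;
- $B_1$ and $B_2$ are contained in $B$, both meet $K$, and together they contain $K\cap B$.

The blocks $A'$ and $C'$ belong to the same branch of $u$, and this branch contains $v$. By symmetry, we may assume that $|K\cap B_2|\ge2$. Take $k\in K\cap B_1$ and $k'\in K\cap B_2$.

By (6), we can apply Lemma 9 to the stack $(B_1,B_2,C')$ and the positions $k,l$. Thus $B_2$ is a complement block at $u$, and the earlier of $k,l$ at $u$ is a leader of $u$. By (6), this leader has sign $\varepsilon$.

It follows that $A'$ and $B_1$ are adjacent child blocks of $u$. The child corresponding to $A'$ contains $v$, so both children are internal. Let $r\in B_1$ be the position of sign $\varepsilon$ in the first round at $u$. It precedes $k'$. Since $\sigma(i,r,k')=-\varepsilon$ by (6), rule (1) shows that $i\succ_u r$ and $s(i)=\varepsilon$.

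The first round contains only two positions of sign $\varepsilon$ in $A'\cup B_1$. Hence $i$ is the unique leader of sign $\varepsilon$ in $A'\cup B_1$. So the leader found above is not $k$, and it must be $l$. Now $i$ and $l$ carry two distinct leaders of $u$ that lie in the same child of $u$, which is impossible. ∎

**Proposition 11.** *A free set has at most six elements. A one-sided free set has at most five elements.*

*Proof.* Let $K$ be free, and put $i=\min K$ and $l=\max K$. Each $r$ with $i<r<l$ lies in the middle block of a unique stack $(A,B,C)$ with $i\in A$ and $l\in C$. These middle blocks partition $\{i+1,\dots,l-1\}$. For each such stack, the elements of $K$ below $B$ lie in $A$, and those above $B$ lie in $C$.

If three of the middle blocks met $K$, then the stack of the second one would violate Lemma 8. So at most two of them meet $K$. By Lemma 10, each contains at most two elements of $K$. Thus $|K|\le 2+2+2=6$.

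Suppose that $K$ is one-sided and $|K|=6$. Then two middle blocks contain two elements of $K$ each. By Lemma 9, both are complement blocks, so each has at least $N/2$ positions. They are disjoint and lie strictly between $i$ and $l$, which contradicts $l-i<N$. ∎

By Lemma 6 and Proposition 11, a projective hole of $\mathcal P_d$ has at most six elements, whether or not it contains $o$. This completes the proof of Theorem 1.

## 5 Proof of Theorem 3

We find two maps of a line that commute in any realization of $\mathcal P_d$, although the orders $\succ_v$ force them not to commute. Let $k$ be a large absolute constant, and let $d$ be large in terms of $k$. The constants in the $O$-notation depend on neither $k$ nor $d$.

### 5.1 Coordinates

Suppose that $\mathcal P_d$ is stretchable. We use the positions $0,\dots,N-1$ and identify them with their labels. We can choose coordinates such that $o$ is at infinity on the right and the points $(x_t,y_t)$ have $y$-coordinates increasing with their positions. Then $\sigma(i,r,l)$ is the sign of
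$$x_r(y_l-y_i)-x_i(y_l-y_r)-x_l(y_r-y_i).\tag{7}$$

After a shear and a translation, the labels $N/2-1$ and $N/2$ lie on the $y$-axis. Every other label $t$ is dominant in its triple with these two. Indeed, at the median, one of them is a label of the node that comes after $t$ in the basic order, and the other is in an outer pair of round at least $N/4$. Hence $x_t$ has the sign of $t$. Rule (1) now says that the determinant (7) has the sign of the term of the dominant point.

Call a label *early* if its index is at most $32^k$. Let $Z$ be a node of level between $1$ and $k+1$. Choose a height $\theta_Z$ that separates the two children of $Z$, and put
$$w_Z=(0,\theta_Z),\qquad \varphi_Z(x,y)=\frac{x}{y-\theta_Z}.$$

**Claim 12.** *Let $a,b\notin Z$ be early labels such that $\varphi_Z(a)$ and $\varphi_Z(b)$ have the same sign. If $a$ precedes $b$ at the median of $a$, $b$, and a label of $Z$, then $|\varphi_Z(a)|>|\varphi_Z(b)|$.*

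*Proof.* In each child of $Z$, choose one label of each sign that has index at least $N/4$ and does not lie on the $y$-axis. The point $w_Z$ lies in the convex hull of these four points.

The median is an ancestor of $a$ or has level at most $k$, so the round of $a$ there is bounded in terms of $k$. By Observation 4(2), the rounds of the four chosen labels are at least $N/2^{k+3}$. Hence $a$ is dominant in its triple with $b$ and any of the four.

Thus the four points lie on the side of the line $ab$ prescribed by the term of $a$, and so does $w_Z$. This means that $x_a(y_b-\theta_Z)-x_b(y_a-\theta_Z)$ has the sign of its first term. Equivalently, $\varphi_Z(a)-\varphi_Z(b)$ has the sign of $\varphi_Z(a)$. ∎

### 5.2 Three lines and their marks

Let $w=01\,0^{k-2}$ and $w'=1\,0^{k-1}$. These are words of length $k$. Put
$$C=[00],\qquad E=[w0],\qquad E'=[w'0].$$
Let $p$ be the positive label of $[0001]$ with the smallest index, and put $\mu=m(p)$. Then $\mu<16$ and $\mu\equiv3\pmod 4$.

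Let $L_C$ be the horizontal line through $p$. It separates $[0000]$ from $[0011]$. Let $L_E$ and $L_{E'}$ be horizontal lines that separate the two children of $E$ and of $E'$, respectively. Put $h_C=16$ and $h_E=h_{E'}=2^{k+2}$.

Let $X\in\{C,E,E'\}$, let $\varepsilon$ be a sign, and let $M$ be an integer with $0\le M\le 32^k-h_X$. The node $X$ has a label of sign $\varepsilon$ with index in $[M,M+h_X)$ on each side of $L_X$. The segment joining two such labels meets $L_X$ in a point, which we call the *mark* $(\varepsilon,M)$.

If $Z$ is disjoint from $X$, then the value of $\varphi_Z$ at a mark lies between its values at the two defining labels. By Claim 12, the mark $(\varepsilon,M')$ is therefore closer to the $y$-axis than the mark $(\varepsilon,M)$ whenever $M'\ge M+h_X$.

We say that a point of $L_X$ *has index $M+O(\delta)$* if it lies between two marks $(\varepsilon,M_1)$ and $(\varepsilon,M_2)$ with $M_1,M_2=M+O(\delta)$. All indices below are $O(16^k)$, so all labels involved are early.

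### 5.3 Two commuting maps

Consider the four central projections
$$\begin{aligned}
\pi_1&\colon L_C\to L_E \text{ from } w_{[w1]}, &\qquad \pi_2&\colon L_E\to L_C\text{ from } w_{[1]},\\
\pi_3&\colon L_C\to L_{E'}\text{ from } w_{[w'1]}, &\qquad \pi_4&\colon L_{E'}\to L_C\text{ from } w_{[01]}.
\end{aligned}$$
The projection from $w_Z$ preserves $\varphi_Z$ and multiplies the $x$-coordinate by a constant. Hence the maps $\alpha=\pi_2\pi_1$ and $\beta=\pi_4\pi_3$ of $L_C$ commute.

The medians corresponding to $\pi_1,\pi_2,\pi_3,\pi_4$ are $[w]$, $[0]$, $[w']$, and $[0]$. We compute the orders at these nodes. Let $Q=4^{k-1}$, and let $a\in C$, $b\in E$, and $b'\in E'$ be early labels.

The label $a$ lies in outer pair $2\lfloor m(a)/4\rfloor+1$ of $[01]$ and in outer pair $\lfloor m(a)/2\rfloor+1$ of $[1]$. Since $d$ is large, the number of this outer pair doubles with each further level down to level $k$. A label $t$ of a node of level $g$ is in round $\lfloor m(t)/2^{g+1}\rfloor+1$ at that node. Therefore
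$$\begin{aligned}
b\succ_{[w]}a&\iff m(b)<\bigl(4\lfloor m(a)/4\rfloor+2\bigr)Q,\\
b'\succ_{[w']}a&\iff m(b')<\bigl(4\lfloor m(a)/2\rfloor+4\bigr)Q,\\
a\succ_{[0]}b'&\iff m(a)<4\lfloor m(b')/2\rfloor+4,
\end{aligned}\tag{8}$$
and $a,b$ are ordered at $[0]$ by their indices.

Apply Claim 12 to the labels defining the marks on the source and target lines of each projection. By (8), if a point of $L_C$ has index $M+O(\delta)$ with $\delta\ge1$, then its images under $\alpha$ and $\beta$ have indices
$$QM+O(Q\delta)\qquad\text{and}\qquad 4QM+O(Q\delta),\tag{9}$$
respectively.

For the point $p$ we can be more precise, because $p$ is itself a label. Since $\mu\equiv3\pmod4$, the first two thresholds in (8) for $a=p$ are exactly $(\mu-1)Q$ and $2(\mu+1)Q$. The only error comes from the marks, and it is $O(2^k)$. Thus $\alpha(p)$ has index $(\mu-1)Q+O(2^k)$, and $\beta(p)$ has index $4(\mu+1)Q+O(2^k)$.

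By (9), the point $\beta\alpha(p)=\alpha\beta(p)$ has both index
$$4(\mu-1)Q^2+O(8^k)\qquad\text{and index}\qquad 4(\mu+1)Q^2+O(8^k).$$
The main terms differ by $8Q^2=16^k/2$. For large $k$, this contradicts the order of the marks on $L_C$. This completes the proof of Theorem 3.
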